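\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bbR}{{\mathbb{R}}}

\begin{document}

\title{Uniqueness and Multiplicity of Steady-States of Poisson-Nernst-Planck
Systems for Uncharged Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady-states of the one-dimensional Poisson-Nernst-Planck
(PNP) system without permanent charge, for arbitrary Dirichlet data and
arbitrary Debye length. For one type of cation and one type of anion, of any
valences, we prove that there is exactly one steady-state and that each ionic
current is a strictly increasing function of the voltage. No smallness or
electroneutrality is assumed. Uniqueness carries over to the three-dimensional
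system in a narrow cylinder. We then show that uniqueness is lost once a third
type of ion is admitted: for every $N\ge3$, there is a system of $N$ types of
ions with at least $2N-3$ steady-states. The first result is obtained by proving
that every orbit connecting the two boundary manifolds is transversal. The
second rests on a first integral for a boundary layer.
\end{abstract}

\section{Introduction}

The passage of ions through a membrane channel, or through an unstirred layer of
electrolyte, is classically described by the Poisson-Nernst-Planck (PNP) system
(see, e.g., \cite{BCEJ,Rub}). In its simplest form the channel is uniform,
carries no permanent charge, and joins two baths in which the concentrations and
the potential are prescribed. For $N$ types of ions with valences $z_i\ne0$, a
steady-state consists of a potential $\phi$, concentrations $c_i$ and constant
fluxes $J_i$ such that, for $0<X<1$,
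\begin{equation}\label{pnp}
\mu^2\frac{d^2\phi}{dX^2}=-\sum_{i=1}^Nz_ic_i,\qquad
\frac{dc_i}{dX}+z_ic_i\frac{d\phi}{dX}=-J_i,
\end{equation}
and
\begin{equation}\label{bc}
\phi(0)=V,\quad \phi(1)=0,\qquad c_i(0)=l_i>0,\quad c_i(1)=r_i>0 .
\end{equation}
Here $\mu>0$ is the scaled Debye length and $V\in\bbR$ is the voltage. The
diffusion constants have been absorbed in the fluxes. A basic question is whether
the baths determine the steady-state, that is, whether the solution of
\eqref{pnp}--\eqref{bc} is unique.

Uniqueness has been established in several restricted situations. For two types
of ions, Park and Jerome \cite{PJ} classified the shapes of solutions, and proved
uniqueness for their ``simple'' boundary conditions and in a range where a
contraction argument applies. Constantin, Ignatova and Lee \cite{CIL} proved
global stability, and hence uniqueness, when the currents are weak; see also
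\cite{Lee}. They note that uniqueness away from equilibrium is not known in
general. For fixed data and small $\mu$, there is a locally unique solution near
a singular orbit \cite{Liu1,LW}. The singular limit for more types of ions was
studied by Liu \cite{Liu2}, who found that the limiting equations can have several
solutions, and by Liu and Xu \cite{LX}, who showed that without permanent charge
only one of them is physically admissible. On the other side, multiple
steady-states are known to be produced by a non-constant permanent charge
\cite{Ala2,EL,Moc,Rub} and by steric corrections of the model \cite{LE}. To our
knowledge, the question for \eqref{pnp}--\eqref{bc} itself has remained open, both
for a binary electrolyte and for mixtures.

In this work we answer it in both cases. For a binary electrolyte the steady-state
is always unique. For every $N\ge3$, uniqueness is false.

We use the formulation of Liu and Wang \cite{LW}, which goes back to
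\cite{Liu1}. They treat the fluxes as state variables and view a steady-state as
an orbit connecting two boundary manifolds. They determine its boundary layers
from first integrals, and obtain local uniqueness for small $\mu$ from
transversality along the singular orbit. Global uniqueness and multiplicity are
not considered there. We show that, for a binary electrolyte, transversality holds
along \emph{every} connecting orbit and for every $\mu$. The tools are the
variation diminishing property of tridiagonal systems \cite{Sch,Smi} and a
comparison with the generator of the scaling symmetry, a device familiar from
uniqueness proofs for ground states \cite{Kwo}. For three or more types of ions,
we choose the ions so that the first integral of a boundary layer makes the
matching condition non-monotone.

Section 2 contains the formulation and the statements. In Section 3 we prove
transversality and deduce uniqueness, first on the interval and then in narrow
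three-dimensional channels. The multiple steady-states are constructed in
Section 4, which closes with the special case of a constant permanent charge.

\section{Setting of the problem and statements of the results}

\subsection{The connecting problem}

Put $x=X/\mu$ and $L=1/\mu$, let a prime denote $d/dx$, and introduce
\[E=-\phi',\qquad q_i=z_ic_i,\qquad I_i=\mu z_iJ_i .\]
Then \eqref{pnp} becomes the autonomous system
\begin{equation}\label{sys}
\phi'=-E,\qquad E'=\sum_{i=1}^Nq_i,\qquad q_i'=z_iEq_i-I_i,\qquad I_i'=0
\end{equation}
on $\bbR^{2N+2}$. A steady-state is an orbit that goes, in time $L$, from the first
to the second of the $(N+1)$-dimensional manifolds
\[B_L=\{\phi=V,\ q_i=z_il_i\},\qquad B_R=\{\phi=0,\ q_i=z_ir_i\}.\]
Along such an orbit,
\begin{equation}\label{flux}
\big(q_ie^{z_i\phi}\big)'=-I_ie^{z_i\phi},\qquad
I_i=\frac{z_i(l_ie^{z_iV}-r_i)}{\int_0^Le^{z_i\phi}\,dx}.
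\end{equation}
Thus $c_ie^{z_i\phi}$ lies between its boundary values. In particular, all
concentrations are positive and $z_iq_i>0$.

The variational system of \eqref{sys} is
\begin{equation}\label{var}
e'=\sum_{i=1}^N\eta_i,\qquad \eta_i'=z_iE\eta_i+z_iq_ie-j_i,\qquad j_i'=0,
\end{equation}
together with $\psi'=-e$, where $(\psi,e,\eta_i,j_i)$ is the variation of
$(\phi,E,q_i,I_i)$. A connecting orbit is called \emph{transversal} if the time-$L$
image of $B_L$ meets $B_R$ transversally at its end point. Equivalently, the only
solution of the variational system with $\psi=\eta_1=\dots=\eta_N=0$ at $x=0$ and
at $x=L$ is zero.

We will use the fact that \eqref{sys} is invariant under the scalings
\begin{equation}\label{scale}
(\phi,E,q_i,I_i)(x)\mapsto(\phi,sE,s^2q_i,s^3I_i)\big(x_0+s(x-x_0)\big),
\qquad s\ne0 .
\end{equation}

\subsection{Two types of ions}

Our first result holds without any restriction on the data.

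\begin{thm}\label{unique}
Let $N=2$ and $z_1>0>z_2$. For all $\mu>0$, $V\in\bbR$ and $l_i,r_i>0$, problem
\eqref{pnp}--\eqref{bc} has exactly one solution. It is transversal, depends
smoothly on the boundary data, and satisfies
\[\frac{\partial (z_1J_1)}{\partial V}>0,\qquad
\frac{\partial (z_2J_2)}{\partial V}>0 .\]
\end{thm}

\begin{rem}
Uniqueness follows for any number of types of ions if all cations have the same
valence and all anions have the same valence, as in a mixture of NaCl and KCl.
Indeed, the two total concentrations solve a binary problem. This determines
$\phi$, and then \eqref{flux} determines each $c_i$.
\end{rem}

Next, let $\omega\subset\bbR^2$ be a bounded Lipschitz domain and let
$\Omega_\epsilon=(0,1)\times\epsilon\omega$. The three-dimensional steady-state
problem is
\begin{equation}\label{pnp3}
\mu^2\Delta\Phi=-z_1c_1-z_2c_2,\qquad
\nabla\cdot(\nabla c_i+z_ic_i\nabla\Phi)=0\quad\mbox{in }\Omega_\epsilon .
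\end{equation}
As in \cite{LW}, the data \eqref{bc} are imposed on the two ends and homogeneous
Neumann conditions on the wall. By a solution we mean a weak solution with
$\Phi\in H^1$ and $0\le c_i\in H^1\cap L^\infty$. Let $C_\omega$ be the constant in
the Poincar\'e inequality $\|f\|_2\le C_\omega\|\nabla f\|_2$ for functions of mean
zero on $\omega$, and set
\[K=\max_i\max\{|z_i|l_i,\ |z_i|r_i\},\qquad Z=\max_i|z_i| .\]

\begin{thm}\label{narrow}
Let $z_1>0>z_2$, and let $\kappa=\epsilon C_\omega$ be so small that
\begin{equation}\label{small}
Z\left(\frac{2K\kappa^2}{\mu^2}+\kappa\Big(|V|+\frac{K}{\mu^2}\Big)\right)<1 .
\end{equation}
Then the solution in Theorem \ref{unique} is the only solution of the
three-dimensional problem.
\end{thm}

\subsection{Three or more types of ions}

The restriction to two valences cannot be removed.

\begin{thm}\label{multi}
Let $N\ge3$ and $\mu>0$. There are distinct nonzero integers $z_1,\dots,z_N$, exactly
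one of them negative, and positive $l_i,r_i$ such that problem
\eqref{pnp}--\eqref{bc} with $V=0$ has at least $2N-3$ solutions. Their flux vectors
are pairwise different.
\end{thm}

\begin{rem}
These solutions are also steady-states in every cylinder $\Omega_\epsilon$. There is no
conflict with \cite{LX}, where $\mu\to0$ with the data fixed; here the data depend on
$\mu$. The valences that we use are of very different sizes, and we do not decide
whether multiplicity occurs for a given triple such as $(1,2,-1)$. We make no claim
about the dynamical stability of the steady-states.
\end{rem}

\section{Uniqueness for two types of ions}

Throughout this section $N=2$ and $z_1>0>z_2$, so that $q_1>0>q_2$ on every
connecting orbit.

\subsection{Uniform estimates}

The following bound is the steady-state form of the invariant region used in
\cite{GG,LW}.

\begin{lem}\label{bound}
Every solution of the three-dimensional problem, and in particular every solution of
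\eqref{pnp}--\eqref{bc}, satisfies $|z_i|c_i\le K$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $p=z_1c_1$, $n=|z_2|c_2$ and $f(t)=\frac12(t^2-K^2)^+$ for $t\ge0$. Test the equations
for $p$ and $n$ with $(p-K)^+/z_1$ and $(n-K)^+/|z_2|$, and the Poisson equation with
$f(p)-f(n)$. These functions vanish on both ends, and we obtain
\[\frac{\|\nabla(p-K)^+\|_2^2}{z_1}+\frac{\|\nabla(n-K)^+\|_2^2}{|z_2|}
+\frac1{\mu^2}\int(p-n)\big(f(p)-f(n)\big)=0 .\]
All three terms are nonnegative. Hence $(p-K)^+=(n-K)^+=0$.
\end{proof}

\subsection{Sign patterns of the variational system}

A \emph{pattern} is a finite alternating sequence of signs, such as $(-,+,-)$. A vector
\emph{contains} a pattern if some of its entries, read in their natural order, are
nonzero and have those signs. The next lemma is a form of the classical variation
diminishing property \cite{Sch,Smi}. We include the proof since some of our
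off-diagonal coefficients vanish.

\begin{lem}\label{pattern}
Let $y'=A(x)y$ on $[0,L]$, where $A$ is continuous and tridiagonal with nonnegative
off-diagonal entries. If $y(x)$ contains a pattern for some $x\in[0,L]$, then $y(0)$
contains the same pattern.
\end{lem}

\begin{proof}
Call a linear map elementary if it multiplies one entry by a positive number, or adds
to one entry a nonnegative multiple of an adjacent entry. For small $h>0$, the matrix
${\rm Id}+hA(x)$ is a product of elementary maps up to an error $O(h^2)$. By the convergence
of Euler's scheme, $y(x)$ is a limit of images of $y(0)$ under products of elementary
maps. Containing a given pattern is an open condition, so it is enough to consider a
single elementary map.

A positive factor changes no sign. Suppose that $w$ is obtained from $v$ by replacing
$v_k$ with $v_k+tv_l$, where $t\ge0$ and $|k-l|=1$, and select entries of $w$ that form the
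pattern. The same indices work for $v$, unless $k$ is selected and $v_k$ does not have
the sign of $w_k$. In that case $v_l=w_l$ has the sign of $w_k$. Since the pattern
alternates and $l$ is adjacent to $k$, the index $l$ is not selected. We may therefore
select $l$ in place of $k$.
\end{proof}

Because $z_iq_i>0$, the lemma applies to \eqref{var} when the unknowns are ordered as
\begin{equation}\label{order}
y=(-j_1,\ \eta_1,\ e,\ \eta_2,\ -j_2).
\end{equation}
Its first consequence is that the two currents always vary in the same direction.
Related monotonicity properties of the semiconductor equations are due to Alabau
\cite{Ala1}.

\begin{lem}\label{same}
Let $(e,\eta_1,\eta_2,j_1,j_2)$ be a nonzero solution of \eqref{var} along a connecting orbit,
with $\eta_1=\eta_2=0$ at $x=0$ and at $x=L$. Then $j_1j_2>0$.
\end{lem}

\begin{proof}
If not, we may assume that $j_1\ge0\ge j_2$, after a change of sign. Then
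$y(0)=(-j_1,0,e(0),0,-j_2)$ contains no pattern of length three. We show that $y(L-d)$
contains one for small $d>0$, which contradicts Lemma \ref{pattern}. Note that
\[\eta_i(L-d)=\big(j_i-z_iq_i(L)e(L)\big)d+O(d^2).\]

If $e(L)>0$, then $\eta_2<0$ and at least one of $-j_1$ and $\eta_1$ is negative. This gives
$(-,+,-)$. If $e(L)<0$, then $\eta_1>0$ and at least one of $\eta_2$ and $-j_2$ is positive.
This gives $(+,-,+)$.

If $e(L)=0$, then $(j_1,j_2)\ne(0,0)$ and $e(L-d)=-\frac12(j_1+j_2)d^2+O(d^3)$. The pattern is
formed by $(-j_1,\eta_1,\eta_2)$ if $j_1>0>j_2$, by $(-j_1,\eta_1,e)$ if $j_2=0$, and by
$(e,\eta_2,-j_2)$ if $j_1=0$.
\end{proof}

\subsection{Transversality}

\begin{prop}\label{trans}
Every orbit connecting $B_L$ to $B_R$ is transversal.
\end{prop}

\begin{proof}
Suppose that $W=(e,\eta_1,\eta_2,j_1,j_2)$ is a nonzero solution of \eqref{var}, and that $\psi$,
$\eta_1$ and $\eta_2$ vanish at both ends. By Lemma \ref{same} we may assume that $j_1,j_2>0$.
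Set
\[\Gamma=I_2j_1-I_1j_2 .\]
The reflected orbit $(\phi,-E,q_i,-I_i)(L-x)$ carries the variation
$(-\psi,e,-\eta_i,j_i)(L-x)$, for which $\Gamma$ has the opposite sign. So we may also assume
that $\Gamma\le0$.

From \eqref{sys} and \eqref{var},
\[\Big(\frac{\eta_i}{q_i}+z_i\psi\Big)'=\frac{I_i\eta_i}{q_i^2}-\frac{j_i}{q_i},\]
and the boundary conditions give
\begin{equation}\label{mean}
I_i\int_0^L\frac{\eta_i}{q_i^2}\,dx=j_i\int_0^L\frac{dx}{q_i},\qquad i=1,2 .
\end{equation}
Differentiating \eqref{scale} at $s=1$, with $x_0=L$, we get a second solution $W^*$ of
\eqref{var}:
\[e^*=E+(x-L)E',\qquad \eta_i^*=2q_i+(x-L)q_i',\qquad j_i^*=3I_i .\]
An integration by parts shows that
\begin{equation}\label{meanstar}
\int_0^L\frac{\eta_i^*}{q_i^2}\,dx=3\int_0^L\frac{dx}{q_i}-\frac{L}{q_i(0)} .
\end{equation}

For $k=1,2$, define
\[W^{(k)}=W^*-\frac{3I_k}{j_k}W,\qquad
m_k(x)=-\int_x^L\frac{\eta_k^{(k)}}{q_k^2}\,dx' .\]
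The constant components of these solutions are
\[j_1^{(1)}=j_2^{(2)}=0,\qquad j_2^{(1)}=\frac{3\Gamma}{j_1},\qquad
j_1^{(2)}=-\frac{3\Gamma}{j_2}.\]
At both ends, $\eta_i^{(k)}=\eta_i^*$. Since $\eta_i^*(L)=2q_i(L)$, we have, for $x<L$ close to $L$,
\begin{equation}\label{nearL}
m_1<0,\qquad \eta_1^{(k)}>0,\qquad \eta_2^{(k)}<0,\qquad m_2>0 .
\end{equation}
By \eqref{mean} and \eqref{meanstar}, $m_k(0)=L/q_k(0)$. Thus
\begin{equation}\label{at0}
m_1(0)>0,\qquad m_2(0)<0 .
\end{equation}

For $W^{(k)}$, the end entry $-j_k^{(k)}$ of \eqref{order} is zero. If we replace it by $m_k$, the
resulting vector still solves a system of the type in Lemma \ref{pattern}, because
$m_k'=\eta_k^{(k)}/q_k^2$. We now distinguish two cases.

\emph{The case $\Gamma<0$.} Consider
\[y^{(1)}=\big(m_1,\eta_1^{(1)},e^{(1)},\eta_2^{(1)},-j_2^{(1)}\big),\qquad
y^{(2)}=\big(-j_1^{(2)},\eta_1^{(2)},e^{(2)},\eta_2^{(2)},m_2\big).\]
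The last entry of $y^{(1)}$ is a positive constant, and the first entry of $y^{(2)}$ is a
negative constant. By \eqref{nearL}, both vectors contain $(-,+,-,+)$ near $L$. Hence both
contain this pattern at $x=0$.

The first entry of $y^{(1)}(0)$ is positive by \eqref{at0}. The pattern must therefore occupy
the last four entries, which gives $\eta_1^*(0)<0$. The last entry of $y^{(2)}(0)$ is negative.
There the pattern must occupy the first four entries, which gives $\eta_1^*(0)>0$. This is a
contradiction.

\emph{The case $\Gamma=0$.} Now $W^{(1)}=W^{(2)}$, and Lemma \ref{pattern} applies to
\[\big(m_1,\eta_1^{(1)},e^{(1)},\eta_2^{(1)},m_2\big).\]
This vector contains $(-,+,-,+)$ near $L$, and hence at $x=0$. By \eqref{at0}, the pattern can
use neither the first nor the last entry at $x=0$. Only three entries remain, which is
again a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{unique} and \ref{narrow}}

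\begin{proof}[Proof of Theorem \ref{unique}]
Fix $L$. Let ${\mathcal O}\subset\bbR^5$ be the open set of initial values $(E,q_1,q_2,I_1,I_2)$ for
which the solution of \eqref{sys} exists on $[0,L]$ and has $q_1>0>q_2$ there. Define the smooth
map
\[F:{\mathcal O}\to{\mathcal D}=\bbR\times(0,\infty)^4,\qquad
F=\Big(\int_0^LE\,dx,\ c_1(0),\ c_2(0),\ c_1(L),\ c_2(L)\Big).\]
Its fibers are the sets of steady-states with given boundary data. By Proposition
\ref{trans}, $F$ is a local diffeomorphism.

The map $F$ is also proper. Indeed, Lemma \ref{bound} gives $|E'|\le K$, and so
$|E|\le|V|/L+KL$. If the data range over a compact subset of ${\mathcal D}$, then \eqref{flux} shows
that the $I_i$ are bounded and that the $c_i$ are bounded away from zero. The corresponding
initial values thus form a compact subset of ${\mathcal O}$.

Since ${\mathcal D}$ is connected, all fibers of $F$ have the same finite number of points. We count
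them for $V=0$ and $l_i=r_i=1/|z_i|$. For these data \eqref{flux} gives $I_i=0$ and
\[-\phi''=e^{-z_1\phi}-e^{-z_2\phi},\qquad \phi(0)=\phi(L)=0 .\]
Multiplying by $\phi$ and integrating, we find that $\phi=0$. This fiber is a single point, and
therefore $F$ is a diffeomorphism onto ${\mathcal D}$.

Finally, the derivative of the solution with respect to $V$ satisfies the hypotheses of Lemma
\ref{same}. Hence $\partial I_i/\partial V$ vanishes nowhere on ${\mathcal D}$. At the data just considered,
this derivative is $e=1/L$, $\eta_i=0$, $j_i=|z_i|/L$. So $\partial I_i/\partial V>0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{narrow}]
Write $f=\bar f+\tilde f$, where $\bar f(X)$ is the mean of $f$ over the cross-section. Then
$\|\tilde f\|_2\le\kappa\|\nabla\tilde f\|_2$. Let $q_i=z_ic_i$. The functions $\tilde\Phi$ and $\tilde q_i$ vanish on
both ends. The averaged Poisson equation and Lemma \ref{bound} give
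$|\nabla\bar\Phi|\le|V|+K/\mu^2$.

Put $S=\|\nabla\tilde q_1\|_2+\|\nabla\tilde q_2\|_2$. Testing the Poisson equation with $\tilde\Phi$ yields
$\|\nabla\tilde\Phi\|_2\le\kappa^2S/\mu^2$. Testing the equation for $q_i$ with $\tilde q_i$ yields
\[\|\nabla\tilde q_i\|_2^2=-z_i\int\big(q_i\nabla\tilde\Phi+\tilde q_i\nabla\bar\Phi\big)\cdot\nabla\tilde q_i ,\]
because $\nabla\bar q_i$ and $\bar q_i\nabla\bar\Phi$ are orthogonal to $\nabla\tilde q_i$. It follows that
\[S\le Z\left(\frac{2K\kappa^2}{\mu^2}+\kappa\Big(|V|+\frac K{\mu^2}\Big)\right)S .\]
By \eqref{small}, $S=0$. The solution thus depends on $X$ only, and Theorem \ref{unique} applies.
\end{proof}

\section{Multiple steady-states for three or more types of ions}

\subsection{An auxiliary problem with a prescribed current}

Let $V=0$. We use an anion of valence $-1$ with concentration $n$, a cation of large valence
$a$ with charge density $p$, and $N-2$ cations of small valence. Each of the latter has the
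same concentration in both baths. By \eqref{flux} it carries no current, so the total charge
density of these $N-2$ ions is a function $Q(\phi)$ of the potential. For the moment we assume
only that $Q:\bbR\to(0,\infty)$ is smooth and that
\begin{equation}\label{Qcond}
-\tfrac14Q\le Q'\le0 .
\end{equation}

Let $L\ge1$, $B>0$, $A=e^BL$ and $0\le\delta\le1$. We impose $n(0)=\delta$, $n(L)=A$ and $p(L)=\delta$.
In place of $p(0)$, we prescribe the current $P\ge0$ of the cation of valence $a$. By
\eqref{flux}, the problem becomes
\begin{equation}\label{aux}
-\phi''=Q(\phi)+p-n,\qquad\phi(0)=\phi(L)=0,
\end{equation}
where
\begin{equation}\label{pn}
\begin{split}
p(x)&=\delta e^{-a\phi(x)}+P\int_x^Le^{a(\phi(y)-\phi(x))}\,dy,\\
n(x)&=\delta e^{\phi(x)}+\nu\int_0^xe^{\phi(x)-\phi(y)}\,dy,\qquad
\nu=\frac{A-\delta}{\int_0^Le^{-\phi}\,dy}.
\end{split}
\end{equation}
Note that $0\le n\le Ae^\phi$ and $n'=\phi'n+\nu$. Our aim is to find many values of $P$ that give the
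same value of $p(0)$.

\begin{lem}\label{cont}
Every solution of \eqref{aux}--\eqref{pn} satisfies
\begin{equation}\label{apriori}
-\tfrac12Ax(L-x)\le\phi(x)\le\tfrac12\big(Q(0)+2+PL\big)(L^2-x^2).
\end{equation}
For $0\le P'<P''$, there is a connected set of solutions $(P,\phi)$ in
$[P',P'']\times C[0,L]$ that meets both $\{P=P'\}$ and $\{P=P''\}$.
\end{lem}

\begin{proof}
We prove \eqref{apriori} with the right-hand side of \eqref{aux} multiplied by any $s\in[0,1]$.
At a negative minimum of $\phi+\frac12Ax(L-x)$ we would have $\phi<0$ and $A\le\phi''\le n<A$, which
is impossible.

Let $C=Q(0)+2+PL$, and suppose that $\phi-\frac12C(L^2-x^2)$ attains a positive maximum at $x$.
Then $\phi(x)>0$ and $\phi(y)\le\phi(x)$ for $y\ge x$. Hence $p(x)\le1+PL$, and
$C\le-\phi''(x)\le C-1$, which is also impossible.

The problem has the form $\phi=T(P,\phi)$, with $T$ completely continuous on
$[P',P'']\times C[0,L]$. The Leray-Schauder continuation theorem \cite{LS} gives a connected set
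of fixed points joining the two ends of the parameter interval whenever the solutions of
$\phi=sT(P,\phi)$, $0\le s\le1$, are uniformly bounded. We have just verified this condition.
\end{proof}

\subsection{Boundary layers and the regular layer}

Let $\delta=0$ and $P=e^{-aD}$, with $L$ and $a$ large. The estimates below correspond to the
following singular orbit. In a boundary layer at $x=0$, the potential rises to a height $m$.
It then falls to a long regular layer, where the cation of valence $a$ holds it near $-D$. A
second boundary layer returns it to zero.

Where $p$ and $n$ are negligible, $\frac12E^2+G(\phi)$ is a first integral, with
\[G(s)=\int_0^sQ(t)\,dt .\]
It plays the role of the integral $H_1$ in \cite[Proposition 4.1]{LW}. It suggests that the anion
current through the left layer is comparable to $1/R(m)$, where
\[R(s)=\frac{e^s-1}{Q(s)\sqrt{G(s)}},\qquad s>0 .\]
The current through the regular layer is comparable to $e^{B-D}$, so the matching condition is
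$D=B+\ln R(m)$. We now justify this condition, up to absolute constants, for \emph{all}
solutions of the auxiliary problem.

Since $Q'\le0$ and $G(s)\ge sQ(s)$, we have
\begin{equation}\label{Rmon}
(\ln R)'(s)\ge\frac1{1-e^{-s}}-\frac1{2s}\ge\frac12 .
\end{equation}

\begin{prop}\label{layer}
Let $m\ge10$, and suppose that $D=B+\ln R(m)$ satisfies $D\ge m+6$. For every sufficiently large
$L$ there is $a_0$ such that, for $a\ge a_0$, every solution of \eqref{aux}--\eqref{pn} with
$\delta=0$ and $P=e^{-aD}$ satisfies
\[e^{a(m-D-11)}<p(0)<e^{a(m-D+6)} .\]
\end{prop}

\begin{proof}
Let $M=\max\phi\ge0$. Since $P\le1$, \eqref{apriori} bounds $M$ independently of $a$. We may
thus take $a$ so large that
\begin{equation}\label{alarge}
Le^{-a}\le\min\{1,Q(M)\}.
\end{equation}

\emph{Step 1: $\phi\ge-D-1$.} By \eqref{apriori}, $\phi(x)\ge-\Lambda(L-x)$ with $\Lambda=AL/2$. Suppose
that the minimum of $\phi$ is attained at $x_0$ and is less than $-D-1$. Then $L-x_0>1/\Lambda$.
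Also $\phi\ge-\frac12$ on $[L-1/(2\Lambda),L]$, so that $p(x_0)\ge e^{a/2}/(2\Lambda)$. On the other hand,
$\phi''(x_0)\ge0$ gives $p(x_0)\le n(x_0)\le A$. This is impossible for large $a$. As a consequence,
\begin{equation}\label{nulow}
\nu\ge e^{B-D-1}=\frac1{eR(m)} .
\end{equation}

\emph{Step 2: $M<m+5$.} We may assume that $M>0$. Let $H=\min\{M,D-1\}$. Where $\phi\ge M-H$,
\eqref{pn} and \eqref{alarge} give $p\le Le^{-a}\le Q(M)$, and hence $-\phi''\le2Q(\phi)$.

If $\phi(x)\ge M-H$ and $\phi'(x)>0$, then $\phi'$ has a first zero to the right of $x$, because
$\phi(L)=0\le\phi(x)$. Multiplying by $\phi'$ and integrating up to that zero, we find that
$\frac12\phi'(x)^2\le2\big(G(M)-G(M-H)\big)\le2G(H)$. Thus
\begin{equation}\label{slope}
\phi'\le2\sqrt{G(H)}\qquad\mbox{wherever }\phi\ge M-H .
\end{equation}
Let $\phi(x_M)=M$, and let $x_*$ be the last point before $x_M$ at which $\phi=M-H$. Since
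$\phi''(x_M)\le0$, we get from \eqref{slope}
\[2Q(H)\ge2Q(M)\ge n(x_M)\ge\nu\int_{x_*}^{x_M}e^{M-\phi}\,dy\ge\nu\,\frac{e^H-1}{2\sqrt{G(H)}} .\]
So $\nu R(H)\le4$, and $R(H)\le4eR(m)$ by \eqref{nulow}. By \eqref{Rmon},
$H\le m+2\ln(4e)<m+5\le D-1$. Therefore $H=M<m+5$.

\emph{Step 3: the regular layer.} We now know that $-D-1\le\phi\le D$, and hence that
$n(x)\ge\nu e^{-2D-1}x$. In view of \eqref{nulow}, there is $x_1>0$, independent of $L$ and $a$,
such that
\[n(x)\ge Q(-D-1)+2\qquad\mbox{for }x\ge x_1 .\]
We require $L\ge2(x_1+8\sqrt D)$. On $[x_1,L]$ we have $\phi''\ge1$ wherever $p\le1$.

Let $x\in[x_1,L)$. The maximum of $\phi$ on $[x,L]$ is not attained at an interior point, since
$p\le Le^{-aD}\le1$ at such a point. So this maximum equals $\max\{\phi(x),0\}$. If $\phi(x)>1-D$, it
follows that $p(x)\le Le^{-a}\le1$.

Hence $\phi''\ge1$ on the open set $\{x\in(x_1,L):\phi(x)>1-D\}$. By convexity, each component of
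this set has $x_1$ or $L$ as an end point. The oscillation of $\phi$ on a component is at most
$2D$, so its length is at most $4\sqrt D$. Therefore $\phi\le1-D$ on a set of measure at least
$L/2$, and
\begin{equation}\label{nuup}
\nu\le2e^{B-D+1}=\frac{2e}{R(m)} .
\end{equation}

\emph{Step 4: $M>m-9$.} Let $w=n/Q(\phi)$. We have $w(0)=0$ and $w(x_1)>1$, so there is a first
point $x_2$ at which $w=\frac12$. On $[0,x_2]$,
\begin{equation}\label{concave}
-\phi''\ge\tfrac12Q(\phi).
\end{equation}
Let $\xi$ be the maximum point of $\phi$ on $[0,x_2]$, and let $b=\phi(\xi)\in[0,M]$. We claim that
$w(\xi)\ge\frac14$.

This is clear if $\xi=x_2$. Otherwise, on $[\xi,x_2]$ we have $\phi'\le0$ and $Q(\phi)\ge Q(b)$, and
therefore
\[w'=\Big(1-\frac{Q'(\phi)}{Q(\phi)}\Big)\phi'w+\frac{\nu}{Q(\phi)}\le\phi'w+\frac\nu{Q(b)} .\]
Since $w'(x_2)\ge0$, we get $|\phi'(x_2)|\le2\nu/Q(b)$. Then \eqref{concave} gives
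$x_2-\xi\le4\nu/Q(b)^2$. By \eqref{Qcond} and Step 2, $Q(b)\ge e^{-5/4}Q(m)$ and
$G(m)\le4e^{m/4}Q(m)$. Using \eqref{nuup} and $m\ge10$, we obtain
\[w(x_2)-w(\xi)\le\frac{4\nu^2}{Q(b)^3}\le\frac{64\,e^{(23+m)/4}}{(e^m-1)^2}<\frac14 .\]
This proves the claim. In particular $\xi>0$, so $\phi'>0$ on $[0,\xi)$ and $b>0$.

Multiplying \eqref{concave} by $\phi'$ and integrating gives $(\phi')^2\ge G(b)-G(\phi)$ on $[0,\xi]$.
By \eqref{Qcond} and the concavity of $G$,
\[G(b)-G(s)\ge e^{-s/4}G(b-s)\ge e^{-s/4}\Big(1-\frac sb\Big)G(b),\qquad0\le s\le b .\]
Taking $s=\phi$ as the variable of integration in \eqref{pn}, we find that
\[n(\xi)\le\frac{\nu e^b}{\sqrt{G(b)}}\int_0^be^{-7s/8}\Big(1-\frac sb\Big)^{-1/2}ds
\le\frac{2\nu e^b}{\sqrt{G(b)}}\int_0^be^{-7s/8}\,ds\le\frac{3\nu(e^b-1)}{\sqrt{G(b)}} .\]
The second step is Chebyshev's inequality for the product of a decreasing and an increasing
function. Hence $\frac14\le w(\xi)\le3\nu R(b)$, and $R(b)\ge R(m)/(24e)$ by \eqref{nuup}. By
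\eqref{Rmon},
\[M\ge b\ge m-2\ln(24e)>m-9 .\]

\emph{Step 5: conclusion.} We have $p(0)=e^{-aD}\int_0^Le^{a\phi}\,dy$. Since $H=M>1$,
\eqref{slope} shows that $\phi\ge M-1$ on an interval of length at least $1/(2\sqrt{G(m+5)})$.
Therefore
\[\frac{e^{a(m-10-D)}}{2\sqrt{G(m+5)}}\le p(0)\le Le^{a(m+5-D)},\]
and the assertion follows for large $a$.
\end{proof}

The exponent in Proposition \ref{layer} can be written as
\begin{equation}\label{hdef}
m-D=h(m)-B,\qquad h(m)=\ln\frac{Q(m)\sqrt{G(m)}}{1-e^{-m}} .
\end{equation}
Thus, large oscillations of $h$ force $p(0)$ to oscillate as the current $P$ varies.

\subsection{Proof of Theorem \ref{multi}}

Let $k=N-2$, and let $\tau\ge10$ be a large integer. For $j=1,\dots,k$, give the $j$th cation the
valence $z_j=\tau^{-2j}$ and the charge density $z_j^{1/3}$ in both baths. Then
\[Q(s)=\sum_{j=1}^kz_j^{1/3}e^{-z_js},\]
which satisfies \eqref{Qcond}. We evaluate $h$ at the points $m_i=\tau^i$, $i=1,\dots,2k$.

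If $i=2j$, then $m_i=1/z_j$ and $Q(m_i)\ge z_j^{1/3}/e$. Since $G(m_i)\ge m_iQ(m_i)$, we get
$h(m_i)\ge-\frac32$.

If $i=2j-1$, then $m_i=1/(\tau z_j)$. A term of index $l\ge j$ contributes at most $z_j^{1/3}$ to
$Q(m_i)$, and at most $z_j^{-2/3}/\tau$ to $G(m_i)$. A term of index $l<j$ contributes at most
$e^{-\tau}$ to $Q(m_i)$, and at most $z_l^{-2/3}\le z_j^{-2/3}/\tau$ to $G(m_i)$. For large $\tau$ we have
$e^{-\tau}\le z_k^{1/3}$, and so
\[Q(m_i)\sqrt{G(m_i)}\le k^{3/2}\tau^{-1/2}.\]
We fix $\tau$ so large that $h(m_i)\le-21$ for all odd $i$.

Next, fix $B>0$ so that $D_i=B+\ln R(m_i)\ge m_i+6$ for all $i$. Then fix $L$, and after it an
integer $a\ge2$, so that Proposition \ref{layer} applies to each $m_i$. Set
\[p_*=e^{-a(B+14)},\qquad P_i=e^{-aD_i}\quad(1\le i\le2k),\qquad P_{2k+1}=0 .\]
By \eqref{Rmon}, $P_1>P_2>\dots>P_{2k+1}$. By \eqref{apriori}, every solution has
$p(0)\ge PLe^{-aAL^2/8}$, and we choose $P_0>P_1$ so that this lower bound exceeds $p_*$. In
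view of Proposition \ref{layer} and \eqref{hdef}, every solution with $\delta=0$ and $P=P_i$,
$0\le i\le2k+1$, satisfies
\begin{equation}\label{alt}
p(0)>p_*\quad\mbox{if $i$ is even},\qquad p(0)<p_*\quad\mbox{if $i$ is odd}.
\end{equation}

The same is true for all sufficiently small $\delta>0$. Otherwise, for some $i$, there would be
solutions violating \eqref{alt} along a sequence $\delta\to0$. They are bounded in $C^2[0,L]$ by
\eqref{apriori} and \eqref{aux}. A subsequence would converge to a solution with $\delta=0$ that
violates \eqref{alt}. We fix such a small $\delta>0$.

For each $i=0,\dots,2k$, Lemma \ref{cont} gives a connected set of solutions over $[P_{i+1},P_i]$.
The value $p(0)$ is continuous on this set. By \eqref{alt}, it equals $p_*$ at some solution with
$P_{i+1}<P<P_i$. We obtain $2k+1=2N-3$ orbits of \eqref{sys} with pairwise different currents
$P$. All of them have $\phi(0)=\phi(L)=0$ and the same positive boundary data
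\[p(0)=p_*,\quad p(L)=\delta,\qquad n(0)=\delta,\quad n(L)=A,\qquad q_j(0)=q_j(L)=z_j^{1/3}.\]

It remains to normalize. System \eqref{sys} is preserved if all valences are multiplied by
$\tau^{2k}$ and $\phi,E,q_i,I_i$ are divided by $\tau^{2k}$. The valences then become distinct integers.
Finally, the scaling \eqref{scale} with $x_0=0$ and $s=\mu L$ changes the length of the interval to
the prescribed value $1/\mu$. \hfill$\Box$

\subsection{A special case: constant permanent charge}

Condition \eqref{Qcond} also allows $Q\equiv1$. Problem \eqref{aux} then describes a binary
electrolyte, with valences $a$ and $-1$, in a channel with a constant permanent charge. Here
$h(m)=\frac12\ln m-\ln(1-e^{-m})$ is unbounded above. Take $m_1=10$ and $m_2>m_1$ with
$h(m_2)\ge h(m_1)+18$. The argument of Section 4.3, with $k=1$ and $p_*=e^{a(h(m_1)-B+7)}$, gives
three steady-states with the same positive boundary data.

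Thus Theorem \ref{unique} does not extend even to a constant permanent charge. Such a charge
leaves the variational system \eqref{var} and Lemma \ref{same} unchanged. What it removes is the
scaling symmetry \eqref{scale}, on which Proposition \ref{trans} depends.

\end{document}
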